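# Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations for arbitrarily many solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of the $n$-component coupled nonlinear Schrödinger (CNLS) and coupled modified Korteweg–de Vries (CmKdV) equations stay, at all points and all times, within an explicit distance of an exact $N$-soliton solution. The bound contains no constant depending on $N$ or $n$, and it is attained for every $N$. It follows that $N$-solitons are stable in the uniform norm under $W^{2,1}$ perturbations of $L^1$ norm less than $\pi/2$. This radius is independent of $N$, and it is the largest one for which the number of solitons persists. For bounded initial amplitude and spectrum, the stability constant is $O(\log\log N)$. The same method gives stability in $H^k$ for all integers $k\ge0$ (CNLS) and $k\ge1$ (CmKdV), with multiple eigenvalues allowed. This contains the $H^N$ stability proved by Ling and Su.

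**Keywords:** Integrable system, Nonlinear stability, Multi-soliton, Darboux transformation, Maximum principle.

## 1 Introduction

This paper concerns the stability of $N$-soliton solutions, and above all its dependence on $N$, for the CNLS equations
$$iq_t+q_{xx}+2|q|^2q=0\tag{1}$$
and the CmKdV equations
$$q_t+q_{xxx}+3|q|^2q_x+3(q^\dagger q_x)q=0,\tag{2}$$
where $q(t,x)\in\mathbb C^n$. For $n=2$, (1) is the Manakov system [1], which models birefringent fibers and two-component condensates. Equation (2) belongs to the class in [2]. For $n=2$ and real $q$ it is the system studied in [3]. The case $n=1$ gives the scalar NLS and mKdV equations.

Both systems are compatibility conditions of a Lax pair
$$\Phi_x=(i\lambda\sigma+U)\Phi,\qquad\Phi_t=V\Phi,\qquad\sigma=\begin{pmatrix}1&0\\0&-I_n\end{pmatrix},\qquad U=U(q)=\begin{pmatrix}0&-q^\dagger\\q&0\end{pmatrix},\tag{3}$$
with
$$V_{\rm CNLS}=2i\lambda^2\sigma+2\lambda U+i\sigma(U^2-U_x),\qquad V_{\rm CmKdV}=2\lambda V_{\rm CNLS}+[U_x,U]-U_{xx}+2U^3.$$
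For $q=0$, a solution of (3) is $e^{i\theta\sigma}$, where $\theta=\lambda x+2\lambda^2t$ for (1) and $\theta=\lambda x+4\lambda^3t$ for (2).

By an $H^k$ solution we mean a function in $C(\mathbb R;H^k)$ that is, at every time, the $H^k$ limit of one sequence of $H^\infty$ solutions. The Cauchy theory provides such a solution for all $H^k$ data, with $k\ge0$ for (1) and $k\ge1$ for (2). The scalar proofs [4, 5] apply to these systems; see also the references in [3].

### 1.1 Review of stability results for multi-solitons

The Lyapunov method treats an $N$-soliton as a constrained minimizer of a higher conserved quantity. It was applied to KdV by Maddocks and Sachs [6], to a class of integrable systems by Kapitula [7], and to mKdV breathers and multi-solitons in [8, 9].

For the coupled equations with $n=2$, Ling and Su [3] proved that CNLS $N$-solitons with distinct spectral parameters are stable in $H^N$. They also proved that real CmKdV solutions made of $N_1$ breathers and $N_2$ solitons are stable in $H^{2N_1+N_2}$. The regularity required of the perturbation grows with the number of solitons, and its admissible size is not quantified.

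For scalar equations, Bäcklund transformations lower the regularity [10, 11]. The strongest result is that of Koch and Tataru [12]. It gives Lipschitz stability in $H^s$, $s>-1/2$, uniformly for $N$ eigenvalues in a compact set, which may coincide. Killip and Vişan [13] treated KdV in $H^{-1}$.

Steepest descent methods give long-time asymptotics in the uniform norm for generic weighted data [14]. In this way Huang, Ling and Su [15] recently obtained asymptotic stability of CNLS multi-solitons.

In all these results $N$ is fixed, and neither the stability radius nor the constants are controlled as $N\to\infty$. Two known bounds are free of this restriction. Potentials of $L^1$ norm below $\pi/2$ have no eigenvalues [16, 17], and scalar finite-gap solutions obey a sharp amplitude bound in terms of their spectrum [18]. We prove estimates of these two kinds for the difference between a solution and a multi-soliton.

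### 1.2 Main results

Matrices are written in blocks of sizes $1$ and $n$. We use $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_p$ for the $L^p$ norm.

For $q\in L^2$ and $\lambda\in\mathbb C^+$, the Jost matrix $M=(\mu,\nu)$, with first column $\mu$, is defined by
$$M_x=i\lambda[\sigma,M]+UM,\qquad\mu\to e_1\ \ (x\to+\infty),\qquad\nu\to\begin{pmatrix}0\\I_n\end{pmatrix}\ \ (x\to-\infty).\tag{4}$$
The function $a(\lambda;q)=\det M$ is holomorphic, bounded by $1$, and conserved by both flows. Its zeros, counted with multiplicity, are the *eigenvalues* of $q$. On the real line we use the boundary values of $a$ and set $\beta=\sqrt{1-|a|^2}$. For integrable $q$, $\beta$ is the modulus of the usual scattering coefficient $b$.

**Definition 1.** For $\Lambda=(\lambda_1,\dots,\lambda_N)\in(\mathbb C^+)^N$, let
$$a_\Lambda(\lambda)=\prod_{j=1}^N\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j},\qquad\mathcal M_\Lambda=\{Q\in L^2:\ a(\cdot\,;Q)=a_\Lambda\}.$$
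Elements of $\mathcal M_\Lambda$, and solutions with values in $\mathcal M_\Lambda$, are called *$N$-solitons with spectrum $\Lambda$*.

This is the definition used in [12]. For distinct $\lambda_j$ it gives exactly the Darboux solutions $q(t,x;\Lambda,c)$ with scattering parameters $c_j\in\mathbb C^n\setminus\{0\}$; see Section 4.1. The real CmKdV solutions of [3] have $N=2N_1+N_2$.

The first theorem needs no smallness or genericity assumption.

**Theorem 1.** *Let $u$ be an $L^2$ solution of (1) or (2). Let $\Lambda=(\lambda_1,\dots,\lambda_N)$ be any finite list of its eigenvalues, each repeated according to its multiplicity. Put*
$$D=\|u\|_2^2-4\sum_{j=1}^N\operatorname{Im}\lambda_j,\qquad J=\frac1\pi\int_{\mathbb R}\log(1+\beta)\,d\lambda.$$
*Then there is an $N$-soliton solution $Q_u$ with spectrum $\Lambda$ such that, for every $t$ and almost every $x$,*
$$|u(t,x)-Q_u(t,x)|\le J+\tfrac12D.\tag{5}$$
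*If $u$ is real and $\Lambda$ is invariant under $\lambda\mapsto-\bar\lambda$, then $Q_u$ is real.*

*If $u(0)\in L^1$, $a$ has no real zeros and $\Lambda$ lists all eigenvalues, then*
$$D=-\frac2\pi\int_{\mathbb R}\log|a|\,d\lambda,\qquad J+\tfrac12D=\frac1\pi\int_{\mathbb R}\operatorname{artanh}\beta\,d\lambda.\tag{6}$$
*For every $N$ and $n$, equality holds in (5) at some point for a solution with $D>0$.*

Our main stability result is the following.

**Theorem 2.** *Let $N\ge1$, $Q\in\mathcal M_\Lambda$ and $\kappa=\max\{\|Q\|_\infty,|\lambda_1|,\dots,|\lambda_N|\}$. Let $v\in W^{2,1}(\mathbb R;\mathbb C^n)$, and set*
$$\varepsilon=\|v\|_1,\qquad\delta=\kappa\|v\|_1+\|v\|_1^{1/2}\|v''\|_1^{1/2}.$$
*If $\varepsilon<\pi/2$, then the solution $u$ of (1) or (2) with $u(0)=Q+v$ has exactly $N$ eigenvalues. The corresponding $N$-soliton solution $Q_u$ satisfies*
$$0\le\|u\|_2^2-\|Q_u\|_2^2\le\frac{7\varepsilon\delta}{\cos\varepsilon},\qquad\sup_{t,x\in\mathbb R}|u-Q_u|\le\frac{C\delta}{\cos\varepsilon}\,\log\log(N+15),\tag{7}$$
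*where $C$ is an absolute constant. For every $N$, the number of eigenvalues can change if $\pi/2$ is replaced by a larger number.*

**Remark 1.** The eigenvalues may coincide or lie arbitrarily close to the real axis, and no modulation of $Q_u$ is needed. The number $\kappa$ involves only the initial amplitude. Thus $N$ solitons may start far apart and later collide with amplitude $2\sum\operatorname{Im}\lambda_j$, which can be of order $N\kappa$, while (7) remains valid through the collision. To our knowledge, Theorems 1 and 2 are new even for $n=1$. We do not know whether the factor $\log\log N$ can be removed.

The method also recovers and extends the Sobolev stability of [3].

**Theorem 3.** *Fix $\Lambda\in(\mathbb C^+)^N$ and an integer $k\ge0$ for (1), or $k\ge1$ for (2). For every $\epsilon>0$ there is $\delta_0>0$ with the following property. If an $H^k$ solution satisfies $\operatorname{dist}_{H^k}(u(0),\mathcal M_\Lambda)<\delta_0$, then there is an $N$-soliton solution $Q_u$, with spectrum within $\epsilon$ of $\Lambda$, such that*
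$$\sup_t\|u(t)-Q_u(t)\|_{H^k}<\epsilon.$$
*If the $\lambda_j$ are distinct, there are also parameters $c_j(t)=e^{\gamma_jt}c_j(0)\neq0$, with $\gamma_j\in\mathbb C$ and $|\gamma_j|<\epsilon$, such that*
$$\sup_t\|u(t)-q(t,\cdot\,;\Lambda,c(t))\|_{H^k}<\epsilon.$$
*For real solutions of (2) and symmetric $\Lambda$, both comparison functions are real.*

**Remark 2.** The case $n=2$, $k=N$ gives the stability asserted in [3, Theorem 1]. The bound on $|\partial_tc_j|$ stated there has to be read relative to $|c_j|$, as it is here, because a change of speed forces $|c_j(t)|$ to grow exponentially in one time direction. In Theorem 3 the radius depends on $\Lambda$, and for $n=1$ the result of [12] is stronger.

### 1.3 Main steps of the proof

We factor the Jost matrix as $M=EB$, where $B$ is a Blaschke–Potapov product [19] carrying the chosen eigenvalues. By the dressing construction [20], $B$ generates an exact multi-soliton. Splitting off a soliton matrix is standard in steepest descent [14, 15], where the remaining factor is treated perturbatively.

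Here we apply the maximum principle to $E$ instead. On the real line $B$ is unitary, however many factors it has, so the singular values of $E$ there are controlled by $\beta$ alone. The difference $u-Q_u$ appears in the $1/\lambda$ coefficient of $E$, and this gives Theorem 1.

For Theorem 2 we estimate $\beta$. Unitarity bounds $\arcsin\beta$ by $\|v\|_1$, which extends the threshold of [16, 17] to every multi-soliton background. Integration by parts leaves a tail of size $1/|\lambda|$. A harmonic measure argument shows that this tail ends at $|\lambda|\sim\kappa\log N$, which produces the factor $\log\log N$.

### 1.4 Outline

Section 2 studies the Jost matrix, and Section 3 constructs its factorization. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6, respectively.

## 2 Lax operator and the Jost matrix

### 2.1 Square integrable potentials

**Lemma 1.** *Let $q,\tilde q\in L^2$ and $y=\operatorname{Im}\lambda>0$.*

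(a) *Problem (4) has a unique solution. It is holomorphic in $\lambda$, with $|\mu|\le1$ and $\|\nu\|\le1$. Moreover $M\to\operatorname{diag}(a,I_n)$ as $x\to-\infty$, and $M\to\operatorname{diag}(1,*)$ as $x\to+\infty$.*

(b) $\sup_x\|M(\lambda,x;q)-M(\lambda,x;\tilde q)\|\le4y^{-1/2}\|q-\tilde q\|_2$.

(c) *At every Lebesgue point $x$ of $q$, as $y\to\infty$,*
$$M(iy,x)=I-\frac{K(x;q)}{2y}+o(y^{-1}),\qquad K(x;q)=\begin{pmatrix}\int_x^\infty|q|^2&q(x)^\dagger\\q(x)&\int_{-\infty}^xqq^\dagger\end{pmatrix}.$$

*Proof.* (a) The column $\mu=(\mu_1,\mu_2)$ satisfies
$$\mu_1'=-q^\dagger\mu_2,\qquad\mu_2'=-2i\lambda\mu_2+q\mu_1.\tag{8}$$
With the boundary condition, this becomes
$$\mu_2(x)=-\int_x^\infty e^{2i\lambda(s-x)}q\mu_1\,ds,\qquad\mu_1(x)=1+\int_x^\infty q^\dagger\mu_2\,ds.\tag{9}$$
By Young's inequality, (9) is a contraction for $\mu_1\in L^\infty(X,\infty)$ when $\|q\|^2_{L^2(X,\infty)}<2y$. Continuing to the left by (8) gives a solution that is holomorphic in $\lambda$.

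Every solution of (8) obeys
$$(|\mu|^2)'=4y|\mu_2|^2.\tag{10}$$
This gives uniqueness, $|\mu|\le1$ and $\|\mu_2\|_2\le(4y)^{-1/2}$. By (9), $\mu_2$ vanishes at both ends and $\mu_1$ has limits there.

The other block satisfies $\nu_1'=2i\lambda\nu_1-q^\dagger\nu_2$ and $\nu_2'=q\nu_1$, so $(|\nu c|^2)'=-4y|\nu_1c|^2$ for $c\in\mathbb C^n$. The same arguments apply with the direction of $x$ reversed. Finally, $\det M$ is independent of $x$ and hence equals $\mu_1(-\infty)$.

(b) Put $d=\mu-\tilde\mu$ and $v=q-\tilde q$. Then $(|d|^2)'=4y|d_2|^2+2\operatorname{Re}d^\dagger U(v)\tilde\mu$. Integration over $(x,\infty)$ gives
$$|d(x)|^2+4y\|d_2\|_{L^2(x,\infty)}^2\le2\|d\|_\infty\|v\|_2\|\tilde\mu_2\|_2+2\|v\|_2\|d_2\|_{L^2(x,\infty)}.$$
Hence $\|d\|_\infty^2\le y^{-1/2}\|v\|_2\|d\|_\infty+\|v\|_2^2/(4y)$, and so $\|d\|_\infty\le2y^{-1/2}\|v\|_2$. The estimate for $\nu c$ with $|c|=1$ is the same.

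(c) By (9), $\|\mu_1-1\|_\infty\le\|q\|_2^2/(2y)$. Therefore $2y\mu_2\to-q$ in $L^2$ and at Lebesgue points. It follows that $2y(\mu_1-1)\to-\int_x^\infty|q|^2$. The block $\nu$ is treated in the same way. ∎

For $q\in L^1\cap L^2$ we also use the classical Volterra theory [21]. In this case $M$ and $a$ extend to $\operatorname{Im}\lambda\ge0$, continuously in $(\lambda,q)$. They tend to $I$ and $1$ as $|\lambda|\to\infty$, uniformly on $L^1$-compact sets of potentials. For real $\lambda$ one has $|\mu|=1$.

**Lemma 2.** *For $\lambda\in\mathbb C^+$,*
$$\|M\|_F^2\le n+1,\qquad\max\{\|M\|^2,\|\operatorname{adj}M\|^2\}\le1+\sqrt{1-|a|^2}.$$

*Proof.* The first bound holds because each column has norm at most $1$.

Next, $MM^\dagger=\mu\mu^\dagger+\nu\nu^\dagger\le\Pi_1+\Pi_2$, where $\Pi_1$ and $\Pi_2$ are the orthogonal projections onto the ranges of $\mu$ and $\nu$. Their ranks are $1$ and $n$. The eigenvalues of $\Pi_1+\Pi_2$ are therefore $1+c,1,\dots,1,1-c$ for some $c\in[0,1]$.

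These numbers dominate, in order, the squared singular values of $M$. The product of all of them gives $|a|^2\le1-c^2$. The largest gives $\|M\|^2\le1+c$, and the product of the largest $n$ gives $\|\operatorname{adj}M\|^2\le1+c$. ∎

### 2.2 Time evolution

**Lemma 3.** *For an $L^2$ solution $u$, the function $a$ is conserved, and*
$$\Phi_u(\lambda;t,x)=M(\lambda;t,x)\,e^{i\theta\sigma}\,M(\lambda;0,0)^{-1}$$
*extends holomorphically to $\mathbb C^+$.*

*Proof.* First let $u$ be an $H^\infty$ solution. By compatibility of (3), the function $\chi=e^{-i\theta}(\partial_t-V)(e^{i\theta}\mu)$ solves (8). As $x\to+\infty$ we have $V\to i\theta_t\sigma$, and $\mu_t\to0$ by differentiating (9). Thus $\chi\to0$, and (10) gives $\chi=0$. The same holds for $\nu$.

Hence $Me^{i\theta\sigma}$ solves (3), and $\Phi_u$ is the fundamental solution normalized at $(0,0)$, which is entire in $\lambda$. Since $V-i\theta_t\sigma$ is traceless, $a$ is conserved.

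In general, approximate $u$ by $H^\infty$ solutions. By Lemma 1(b), their fundamental solutions converge to $\Phi_u$ uniformly on circles avoiding the zeros of $a$. The maximum principle gives convergence inside these circles. ∎

## 3 $N$-soliton solutions for CNLS and CmKdV equations

### 3.1 Darboux transformation

For $\zeta\in\mathbb C^+$ and an orthogonal projection $P$ of rank one, set
$$T_{\zeta,P}(\lambda)=I-\frac{\zeta-\bar\zeta}{\lambda-\bar\zeta}\,P.$$
A *Darboux product with spectrum $\Lambda$* is a matrix $B=T_{\lambda_N,P_N}\cdots T_{\lambda_1,P_1}$. It satisfies
$$B(\lambda)^{-1}=B(\bar\lambda)^\dagger,\qquad B(\infty)=I,\qquad\det B=a_\Lambda.$$
In particular $B$ is unitary on $\mathbb R$, and the poles of $B^{-1}$ lie in $\Lambda$.

We use the following classical result [20, Section 5].

**Proposition 1.** *Let $q$ be a smooth solution of (1) or (2), and let $\Phi$ solve (3) with $\Phi(\lambda;0,0)=I$. For $\zeta\in\mathbb C^+$ and $p\in\mathbb C^{n+1}\setminus\{0\}$, let $P(t,x)$ be the orthogonal projection onto $\Phi(\zeta;t,x)p$. Then $q+4(\operatorname{Im}\zeta)P_{21}$ is a smooth solution. Its normalized fundamental solution is $T_{\zeta,P(t,x)}\Phi\,T_{\zeta,P(0,0)}^{-1}$, which is entire in $\lambda$.*

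Apply this $N$ times, starting from zero. Every Darboux product $B^0$ then generates Darboux products $B(\cdot\,;t,x)$ and a solution $Q$ with
$$B(\cdot\,;0,0)=B^0,\qquad Q=4\sum_j(\operatorname{Im}\lambda_j)(P_j)_{21},\qquad\Phi_Q=Be^{i\theta\sigma}(B^0)^{-1}.\tag{11}$$

**Lemma 4.** *If all $|\lambda_j|\le R$, then $\|\partial_x^mQ(t)\|_1+\|\partial_x^mQ(t)\|_\infty\le C(m,N,R)$ for all $m\ge0$ and all $t$.*

*Proof.* Consider one step, applied to a potential $q$ that already satisfies such bounds. Put $\eta=\operatorname{Im}\zeta$, and let $\varphi\in[0,\pi/2]$ be the angle between $\Phi(\zeta)p$ and $e_1$. The increment has modulus $2\eta\sin2\varphi$.

The first equation of (3) gives $|\varphi'-\eta\sin2\varphi|\le|q|$ almost everywhere. Hence $\eta\int\sin2\varphi\,dx\le\pi/2+\|q\|_1$, which proves the case $m=0$.

With $A=i\zeta\sigma+U(q)$, we have
$$P'=(I-P)AP+PA^\dagger(I-P),\qquad\|P'\|\le2R\sin2\varphi+2|q|.$$
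So $\eta P'$ is bounded in $L^1\cap L^\infty$. After further differentiation, every term contains a derivative of $P$ or of $q$. Induction on $m$ completes the proof. ∎

Suppose now that the $\lambda_j$ are distinct. Then $P_j$ projects onto $(T_{\lambda_{j-1},P_{j-1}}\cdots T_{\lambda_1,P_1})(\lambda_j)\,y_j$, where $y_j$ spans $\ker B(\lambda_j;t,x)$. The matrix applied to $y_j$ is invertible. Hence
$$Q(t,x)=F(\Lambda;[y_1],\dots,[y_N]),\qquad y_j=e^{i\theta(\lambda_j;t,x)\sigma}y_j(0,0),\tag{12}$$
where $F$ is smooth in $\Lambda$ and on the compact space $(\mathbb{CP}^n)^N$. The choice $y_j(0,0)=(1,c_j)$ defines $q(t,x;\Lambda,c)$, as in [3].

### 3.2 Factorization of the Jost matrix

**Proposition 2.** *Let $u$ and $\Lambda$ be as in Theorem 1. For each $(t,x)$ there is a unique Darboux product $B$ with spectrum $\Lambda$ such that $E=MB^{-1}$ is holomorphic in $\mathbb C^+$.*

*The matrix $B$ has the form (11), and it is the Jost matrix of an $N$-soliton solution $Q_u$ with spectrum $\Lambda$. Furthermore $\|E\|_F^2\le n+1$, and for every $\lambda$ that is not a pole of $B$,*
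$$Be_1\to e_1\ \ (x\to+\infty),\qquad B\to\operatorname{diag}(a_\Lambda,I_n)\ \ (x\to-\infty).\tag{13}$$

*Proof.* *Existence.* Let $P_1$ project onto a kernel vector of $M(\lambda_1;0,0)$. Then $M(\cdot\,;0,0)T_{\lambda_1,P_1}^{-1}$ is holomorphic, and its determinant has lost one zero at $\lambda_1$. Repeating this gives $B^0$ such that $E^0=M(\cdot\,;0,0)(B^0)^{-1}$ is holomorphic.

Let $B$ and $Q_u$ be generated by $B^0$. By (11) and Lemma 3,
$$E=\Phi_u\,E^0\,\Phi_{Q_u}^{-1}$$
is holomorphic for all $(t,x)$. It is bounded, because $B^{-1}$ is bounded away from $\Lambda$. Its boundary values satisfy $\|E\|_F=\|M\|_F$, so $\|E\|_F^2\le n+1$ throughout $\mathbb C^+$.

*Uniqueness.* The determinant $\det E=a/a_\Lambda$ does not vanish on $\Lambda$. If $\tilde B$ is a second such product, then $\tilde BB^{-1}=\tilde E^{-1}E$ and its inverse have no poles in $\mathbb C^+$. By reflection they have no poles at all, so $\tilde B=B$.

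*Limits.* Fix $t$. Take a sequence $x\to+\infty$ along which all $P_j$ converge, and let $B_+$ be the limit of $B$. By Lemma 1(a), the first row of $E$ converges to $e_1^\dagger B_+^{-1}$ on $\mathbb C^+\setminus\Lambda$. This rational function is therefore bounded near its only possible poles, so it is the constant $e_1^\dagger$. Hence $B_+e_1=e_1$.

The same argument at $-\infty$, applied to the last $n$ rows, gives $B_-=\operatorname{diag}(a_\Lambda,I_n)$. The limits do not depend on the sequence, which proves (13).

Thus $B$ solves (4) for the potential $Q_u(t)$, which lies in $L^2$ by Lemma 4. Consequently $a(\cdot\,;Q_u(t))=\det B=a_\Lambda$. ∎

If $u$ is real, then $\overline{M(-\bar\lambda)}=M(\lambda)$. For symmetric $\Lambda$, uniqueness transfers this symmetry to $B$, so $Q_u$ is real.

## 4 The pointwise estimate

### 4.1 The proof of the estimate

Fix $t$ and a Lebesgue point $x$ of $u(t)$. Applying Lemma 1(c) to $M$ and $B$ gives
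$$E(iy)=I-\frac H{2y}+o(y^{-1}),\qquad H=K(x;u(t))-K(x;Q_u(t)).$$
The matrix $H$ is Hermitian, and $H_{21}=u-Q_u$. Expanding $\det B(iy)=a_\Lambda(iy)$ gives $\|Q_u\|_2^2=4\sum\operatorname{Im}\lambda_j$, so $\operatorname{tr}H=D$.

On the real line $B$ is unitary. By Lemma 2, the boundary values of both $\|E\|$ and $\|\operatorname{adj}E\|$ are at most $(1+\beta)^{1/2}$. The Poisson–Jensen inequality for bounded holomorphic functions [22, Chapter II], applied to matrix coefficients, yields
$$\log\|E(iy)\|\le\frac1\pi\int_{\mathbb R}\frac y{s^2+y^2}\cdot\frac12\log(1+\beta(s))\,ds\le\frac J{2y}.$$
The same bound holds for
$$\operatorname{adj}E(iy)=I-\frac{DI-H}{2y}+o(y^{-1}).$$
Letting $y\to\infty$, we obtain
$$-JI\le H\le(J+D)I.\tag{14}$$
Therefore $|H_{21}|\le\|H-\frac D2I\|\le J+\frac D2$, which is (5).

Under the hypotheses of (6), $\log|a/a_\Lambda|$ is a bounded harmonic function with boundary values $\log|a|\le0$. At $\lambda=iy$ it equals $-D/(2y)+o(y^{-1})$. Poisson's formula and monotone convergence give the first identity in (6). The second follows from $\log(1+\beta)-\log|a|=\operatorname{artanh}\beta$.

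If $u(0)\in\mathcal M_\Lambda$, then $J=D=0$, so $u=Q_u$. Thus every $N$-soliton has the form (11), and its Jost matrix is a Darboux product.

For distinct eigenvalues, $\ker M(\lambda_j;0,0)$ is spanned by a vector $(1,c_j)$ with $c_j\ne0$, since $\mu\neq0$ and $\nu$ is injective. Conversely, if all $c_j\neq0$, then the directions $[y_j]$ in (12) approach $[e_1]$ as $x\to-\infty$ and $e_1^\perp$ as $x\to+\infty$. This gives (13), and so $q(t,\cdot\,;\Lambda,c)\in\mathcal M_\Lambda$.

### 4.2 The case of equality

By the computation of Satsuma and Yajima [23], the scalar potential $A\operatorname{sech}x$, $A>0$, has simple eigenvalues $i(A-\frac12-j)$ for the integers $0\le j<A-\frac12$, and
$$\beta(\lambda)=\frac{|\sin\pi A|}{\cosh\pi\lambda}.\tag{15}$$
Take $A=N+\alpha$ with $0<\alpha<1/2$. There are $N$ eigenvalues, and $0<\beta<1$ on $\mathbb R$.

Let $\tau$ be the matrix exchanging the two coordinates. Since the potential is real and even, $\tau M(\lambda;0,-x)\tau$ also solves (4). Hence $M(\lambda;0,0)$ commutes with $\tau$ and has eigenvalues $\mu_1\pm\mu_2$. By uniqueness, $B(\lambda;0,0)$ also commutes with $\tau$.

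So $E(\lambda;0,0)$ is diagonal in the basis $(1,\pm1)$. Its entries $E_\pm$ are continuous and zero-free in the closed half-plane, and they tend to $1$ at infinity. On $\mathbb R$,
$$|E_\pm|^2=1\pm2\operatorname{Re}(\bar\mu_1\mu_2),\qquad|E_+E_-|^2=1-\beta^2.$$
As $\beta>0$, the two functions $|E_\pm|^2$ are $1+\beta$ and $1-\beta$ in a fixed order.

Poisson's formula now shows that the eigenvalues of $H$ are $-\frac1\pi\int\log(1\pm\beta)\,d\lambda$, with eigenvectors $(1,1)$ and $(1,-1)$ in some order. Therefore
$$|u(0,0)-Q_u(0,0)|=\frac1\pi\int_{\mathbb R}\operatorname{artanh}\beta\,d\lambda.$$
Adding zero components gives the same example for every $n$. This completes the proof of Theorem 1. ∎

## 5 Spectral analysis and nonlinear stability for arbitrary $N$

### 5.1 The Jost solution of an $N$-soliton

**Lemma 5.** *Let $Q$ and $\kappa$ be as in Theorem 2, and put $\rho=\kappa(5+3\log2N)$. Then*
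$$|\mu_2(\lambda,x;Q)|\le5\rho/|\lambda|\qquad(\lambda,x\in\mathbb R).$$

*Proof.* Let $B$ be the Jost matrix of $Q$, and put $\xi=Be_1$. Consider
$$G(\lambda)=Be_1e_1^\dagger B^{-1}=\xi(\lambda)\xi(\bar\lambda)^\dagger.$$
This function is rational, with poles in $|\lambda|\le\kappa$. It satisfies $G(\infty)=e_1e_1^\dagger$, $G(\bar\lambda)=G(\lambda)^\dagger$ and $\xi(\bar\lambda)^\dagger\xi(\lambda)=1$. For real $\lambda$ we have $\|G-e_1e_1^\dagger\|=|\mu_2|$.

*Step 1: $\|G\|\le2$ for $|\operatorname{Im}\lambda|\ge2\kappa$.* The quotient $z=\xi_2/\xi_1$ solves
$$z'=-2i\lambda z+Q+(Q^\dagger z)z.$$
At a point where $|z|=1/2$, this gives $\big||z|'-\operatorname{Im}\lambda\big|\le5\kappa/4$. So $|z|'$ has the sign of $\operatorname{Im}\lambda$ there.

By (13), $z\to0$ at both ends. Starting from $+\infty$ if $\operatorname{Im}\lambda>0$, and from $-\infty$ otherwise, we conclude that $|z|<1/2$ on $\mathbb R$. Hence
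$$\|G(\lambda)\|=\frac{|\xi(\lambda)|\,|\xi(\bar\lambda)|}{|\xi(\bar\lambda)^\dagger\xi(\lambda)|}\le\frac{5/4}{3/4}<2.$$

*Step 2: $\|G\|\le2^N$ for $|\lambda|\ge3\kappa$.* In this region $|\lambda-\lambda_j|/|\lambda-\bar\lambda_j|\in[\frac12,2]$. So each factor $T$ of $B$ satisfies $\|T\|\|T^{-1}\|\le2$.

*Step 3.* On the half-strip $\operatorname{Re}\lambda\ge3\kappa$, $|\operatorname{Im}\lambda|\le2\kappa$, define
$$h(\lambda)=\sqrt2\,\exp\Big(-\frac{\pi(\operatorname{Re}\lambda-3\kappa)}{8\kappa}\Big)\cos\frac{\pi\operatorname{Im}\lambda}{8\kappa}.$$
This function is positive and harmonic, and $h\ge1$ on the vertical side. By Steps 1 and 2 and the maximum principle, $\log_2\|G\|\le1+Nh$. If $\operatorname{Re}\lambda\ge3\kappa(1+\log2N)$, then $Nh\le1$. The left half-strip is treated in the same way.

Together with Step 1, this shows that $\|G\|\le4$ for $|\lambda|\ge\rho$. The Schwarz lemma at infinity gives $\|G-e_1e_1^\dagger\|\le5\rho/|\lambda|$ there. For real $|\lambda|<\rho$ the claim follows from $|\mu_2|\le1$. ∎

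### 5.2 The perturbed scattering coefficient

We may assume $v\ne0$. Put
$$\kappa_1=\delta/\varepsilon=\kappa+(\|v''\|_1/\varepsilon)^{1/2},\qquad q_s=Q+sv\quad(0\le s\le1).$$
Landau's inequality $\|v'\|_1^2\le4\|v\|_1\|v''\|_1$ and the bound $\|v\|_\infty\le\frac12\|v'\|_1$ give
$$\|v\|_\infty\le\varepsilon\kappa_1,\qquad\|v'\|_1\le2\varepsilon\kappa_1,\qquad\|v''\|_1\le\varepsilon\kappa_1^2,\qquad\|q_s\|_\infty\le3\kappa_1.\tag{16}$$
By Lemma 4, $q_s\in L^1\cap L^2$.

**Lemma 6.** *For real $\lambda$, let $\omega_s(\lambda)=\arccos|a(\lambda;q_s)|$. Then*
$$\omega_s(\lambda)\le\varepsilon\min\{1,5\kappa_1/|\lambda|\},\qquad\int_{\mathbb R}\omega_1\,d\lambda\le C\delta\log\log(N+15).$$

*Proof.* Let $\Psi_s$ be the unitary solution of $\Psi'=(i\lambda\sigma+U_s)\Psi$, where $U_s=U(q_s)$, normalized by $e^{-i\lambda x\sigma}\Psi_s\to I$ at $+\infty$. Its first column is $e^{i\lambda x}\mu$. With $W=U(v)$, variation of parameters gives
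$$\partial_s\Psi_s(x)=-\Psi_s(x)\int_x^\infty\Psi_s^\dagger W\Psi_s\,dx'.\tag{17}$$

Let $S_s=\lim_{x\to-\infty}e^{-i\lambda x\sigma}\Psi_s$, so that $a=(S_s)_{11}$. Then $\omega_s$ is the Fubini–Study distance from $[S_se_1]$ to $[e_1]$, and $\omega_0=0$. By (17), the point $[S_se_1]$ moves with speed $|\Gamma_s|$, where
$$\Gamma_s=\Pi\int_{\mathbb R}\Psi_s^\dagger W\Psi_se_1\,dx,\qquad\Pi=I-e_1e_1^\dagger.$$
Therefore $\omega_s\le\int_0^1|\Gamma_r|\,dr$. Since $\|W\|=|v|$, we have $|\Gamma_s|\le\varepsilon$.

For any block off-diagonal matrix $Y(x)$, the differential equation gives
$$2i\lambda\,\Psi_s^\dagger Y\Psi_s=\Psi_s^\dagger\big(\sigma Y'-[U_s,\sigma Y]\big)\Psi_s-(\Psi_s^\dagger\sigma Y\Psi_s)'.\tag{18}$$
Taking $Y=W$ and using (16), we find
$$\Big\|\int_x^\infty\Psi_s^\dagger W\Psi_s\,dx'\Big\|\le\frac{\|v\|_\infty+\|v'\|_1+2\varepsilon\|q_s\|_\infty}{2|\lambda|}\le\frac{5\varepsilon\kappa_1}{|\lambda|}.$$
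This proves the first assertion. By (17) it also gives $\|\Psi_s-\Psi_0\|\le8\kappa_1/|\lambda|$. Combining this with Lemma 5,
$$|\mu_2(\lambda,x;q_s)|\le\min\{1,\rho_1/|\lambda|\},\qquad\rho_1=5\rho+8\kappa_1.\tag{19}$$

Next apply (18) twice, first with $Y=W$ and then with $Y=\sigma W'$. We obtain
$$\int\Psi_s^\dagger W\Psi_s=-\frac1{2i\lambda}\int\Psi_s^\dagger Z\Psi_s-\frac1{4\lambda^2}\int\Psi_s^\dagger\big(W''-[U_s,W']\big)\Psi_s,\qquad Z=[U_s,\sigma W].$$
The matrix $Z$ is block diagonal, with $\|Z\|\le6\kappa_1|v|$. Hence
$$|\Pi\Psi_s^\dagger Z\Psi_se_1|=\operatorname{dist}(Z\mu,\mathbb C\mu)\le|(Z-Z_{11}I)\mu|\le2\|Z\|\,|\mu_2|.$$
By (16) and (19),
$$|\Gamma_s(\lambda)|\le\frac{6\varepsilon\kappa_1}{|\lambda|}\min\Big\{1,\frac{\rho_1}{|\lambda|}\Big\}+\frac{13\varepsilon\kappa_1^2}{4\lambda^2}.$$

Use this bound for $|\lambda|>\kappa_1$, and $|\Gamma_s|\le\varepsilon$ elsewhere. This gives
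$$\int_{\mathbb R}|\Gamma_s|\,d\lambda\le C\varepsilon\kappa_1\big(1+\log(\rho_1/\kappa_1)\big).$$
Since $\varepsilon\kappa_1=\delta$ and $\rho_1/\kappa_1\le33+15\log2N$, the second assertion follows. ∎

### 5.3 The proof of Theorem 2

By Lemma 6, $|a(\lambda;q_s)|\ge\cos\varepsilon>0$ for all real $\lambda$ and all $s\in[0,1]$. Also $a(\lambda;q_s)\to1$ at infinity, uniformly in $s$. By the argument principle, the number of zeros in $\mathbb C^+$ is independent of $s$, so it equals $N$.

Since $Q+v\in H^1$, the solution $u$ is continuous. Apply Theorem 1 to all its $N$ eigenvalues. We have $\beta=\sin\omega_1$ with $\omega_1\le\varepsilon$. For $0\le\omega\le\varepsilon$,
$$\operatorname{artanh}(\sin\omega)\le\frac\omega{\cos\varepsilon},\qquad-\log\cos\omega\le\frac{\omega^2}{2\cos\varepsilon}.$$
Lemma 6 gives $\int\omega_1^2\,d\lambda\le20\varepsilon\delta$, together with the bound on $\int\omega_1\,d\lambda$. Now (7) follows from (5) and (6).

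For optimality, take $Q=N\operatorname{sech}x$, which is an $N$-soliton by (15), and $v=\alpha\operatorname{sech}x$. Then $\|v\|_1=\pi\alpha$, and $Q+v$ has $N+1$ eigenvalues for $1/2<\alpha<1$. ∎

## 6 Nonlinear stability in Sobolev spaces

**Lemma 7.** *In the setting of Proposition 2, $\|E(iy;t,x)-I\|_F^2\le D/y$ for all $y>0$ and all $t,x$.*

*Proof.* Since $\|E\|_F^2\le n+1$, the harmonic function $g=\operatorname{Re}\operatorname{tr}(I-E)$ is nonnegative. By the Herglotz representation, $yg(iy)$ is nondecreasing. At Lebesgue points its limit is $\frac12\operatorname{tr}H=\frac12D$. Hence
$$\|E-I\|_F^2=\|E\|_F^2-(n+1)+2g\le D/y.$$
Continuity extends this to all $x$. ∎

*Proof of Theorem 3.* Consider a sequence of solutions with $\|u(0)-Q\|_{H^k}\to0$, where $Q\in\mathcal M_\Lambda$ may vary along the sequence. We suppress the index.

By Lemma 1(b), $a(\cdot\,;u)\to a_\Lambda$ locally uniformly. By Hurwitz's theorem, $u$ eventually has exactly $N$ eigenvalues near $\Lambda$, forming a list $\Lambda'\to\Lambda$. Since $\|Q\|_2^2=4\sum\operatorname{Im}\lambda_j$, we have $D\to0$. Let $Q_u$ be the solution associated with $\Lambda'$, and put $w=u-Q_u$.

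*Step 1: convergence in $L^2$.* The matrix $E$ satisfies
$$E_x=i\lambda[\sigma,E]+U(u)E-EU(Q_u).$$
Its lower left block at $\lambda=i$ reads
$$w=\partial_xE_{21}-2E_{21}-(E_{11}-1)u+(E_{22}-I)Q_u.$$
Pair this with $Q_u$ and integrate by parts. Lemmas 4 and 7 give $|\int Q_u^\dagger w\,dx|\le C_\Lambda\sqrt D$. Therefore, uniformly in $t$,
$$\|w\|_2^2=D-2\operatorname{Re}\int Q_u^\dagger w\,dx\to0.$$

*Step 2: convergence in $H^k$, $k\ge1$.* Both flows conserve the functionals
$$\mathcal H_{2k}(q)=\tfrac12\|\partial_x^kq\|_2^2+R_k(q),$$
see [3, Section 3.2]; the construction is the same for every $n$. Here $R_k$ is a finite sum of integrals of monomials of degree at least four. After integration by parts, no factor carries more than $k-1$ derivatives. As usual, $\mathcal H_0,\mathcal H_2,\dots,\mathcal H_{2k}$ bound $\|u(t)\|_{H^k}$ uniformly in time.

By Step 1 and interpolation, $w\to0$ in $H^{k-1}$. So $R_k(u)-R_k(Q_u)\to0$, uniformly in $t$.

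At $t=0$ we have $Q-Q_u(0)\to0$ in $L^2$, and hence in $H^k$ by Lemma 4. Thus the conserved difference $\mathcal H_{2k}(u)-\mathcal H_{2k}(Q_u)$ tends to zero. Finally,
$$\tfrac12\|\partial_x^kw\|_2^2=\big[\mathcal H_{2k}(u)-\mathcal H_{2k}(Q_u)\big]-\big[R_k(u)-R_k(Q_u)\big]-(-1)^k\operatorname{Re}\int(\partial_x^{2k}Q_u)^\dagger w\,dx.$$
All three terms tend to zero uniformly in $t$, which proves the first assertion.

*Step 3: fixed spectrum.* Let the $\lambda_j$ be distinct, and write $Q_u=q(t,x;\Lambda',c')$. Define the affine function $x_j(t)$ by the condition that
$$p_j(t)=e^{-2i\theta(\lambda_j';t,x_j(t))}c_j'$$
is a unit vector. Set $c_j(t)=e^{2i\theta(\lambda_j;t,x_j(t))}p_j(t)$. Then $c_j(t)=e^{\gamma_jt}c_j(0)$ with $|\gamma_j|\le C_\Lambda|\lambda_j-\lambda_j'|$.

In (12), the $j$-th arguments for $Q_u$ and for $q(t,x;\Lambda,c(t))$ are
$$[1:e^{-2i\lambda_j'(x-x_j)}p_j]\qquad\text{and}\qquad[1:e^{-2i\lambda_j(x-x_j)}p_j].$$
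Their distance is at most $C_\Lambda|\lambda_j-\lambda_j'|$, because $|s|\operatorname{sech}(2\eta s)\le1/(2\eta)$ for $\eta>0$.

Since $F$ is smooth, the two potentials differ by at most $C_\Lambda|\Lambda-\Lambda'|$ in $L^\infty$. By Lemma 4 and interpolation, their difference tends to zero in $H^k$, uniformly in $t$.

For real solutions of (2) and symmetric $\Lambda$, the construction commutes with $(\lambda,c)\mapsto(-\bar\lambda,\bar c)$, so both potentials are real. ∎
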